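\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dn}{d_{\mathrm{node}}}
\newcommand{\op}{\mathrm{op}}

\title{\bf The Sharp Minimax Rate of\\ Node-Private Community Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax error exponent of community detection under pure $\eps$-node differential privacy. For a stochastic block model with $K$ approximately balanced communities, the optimal expected mis-match is $\exp\{-(1+o(1))\min(\mathrm{Signal},\eps)\}$, where $\mathrm{Signal}$ is the non-private exponent. This holds whenever the minimum is much larger than $\log K$ and the edge probabilities stay away from one. Earlier minimax bounds matched only up to unspecified constants in the exponents, and they required logarithmic degrees, a logarithmic privacy budget and a constant signal-to-noise ratio. We need none of these conditions. For fixed $K$, constant signal-to-noise ratio and at least logarithmic degrees, the sharp rate is attained in polynomial time with high probability. If moreover the signal is above the non-private exact-recovery threshold, the best probability of exact recovery is $\exp\{-(K-1)ne^{-\eps}\}+o(1)$. In that regime, exact recovery is therefore possible if and only if $\eps-\log n\to\infty$.
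\end{abstract}

\tableofcontents

\section{Introduction}

In the stochastic block model (SBM), $n$ vertices belong to $K$ hidden communities. Two vertices are joined with probability $a/n$ if they share a community and $b/n$ otherwise. Node-level differential privacy (DP) asks that rewiring all the edges of one vertex change the probability of each output by a factor of at most $e^\eps$. We ask exactly how much this constraint costs when the output is an estimate of the communities.

\paragraph{Non-private benchmark.}
Zhang and Zhou \cite{ZZ} showed that the minimax fraction of misclassified vertices is $\exp\{-(1+o(1))\mathrm{Signal}\}$ once $\mathrm{Signal}/\log K\to\infty$. Here $\mathrm{Signal}$, defined in \eqref{eq:signal}, is the error exponent for testing the label of one vertex when all other labels are known. For fixed $K$, exact recovery becomes possible when $\mathrm{Signal}$ crosses $\log n$ \cite{ABH,AS}.

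\paragraph{What is known under node privacy.}
Klopp and Zadik \cite{KZ} analyzed an Exponential Mechanism built on the penalized likelihood. They assume that $b/a$ stays away from $0$ and $1$, that $K\log K\lesssim\log n$, that $\mathrm{Signal}\ge C\log(nK)$ for a large $C$, and that $\eps\gtrsim K\log(nK)$. For fixed $K$ they conclude that the minimax risk is $e^{-\Theta(\mathrm{Signal})}+e^{-\Theta(\eps)}$. Their lower bounds are $(1+e^{2\eps})^{-1}$ for the probability that exact recovery fails, and $n^{-1}(1+e^{2\eps})^{-1}$ for the mis-match.

Marchis, D'souza, Fl\'idr and Loh \cite{MDFL} gave polynomial-time spectral methods that are consistent for polylogarithmic budgets. They also proved that consistency requires $\eps\to\infty$, with lower bounds that cover approximate DP. Marchis, Klopp, Loh and Zadik \cite{MKLZ} then recovered the guarantees of \cite{KZ} in polynomial time with high probability, for equal communities, and reduced the budget to $\eps\gtrsim\log n$ for growing $K$. The guarantees of \cite{KZ,MKLZ} require $\eps$ and $\mathrm{Signal}$ to exceed unspecified multiples of $\log n$.

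\paragraph{Questions addressed in this paper.}
The first two open problems of \cite{KZ} are, in substance, the following.
\begin{quote}
\centering
\textit{What are the constants in the two exponents, and where do they cross?}\\
\textit{Which budget is needed for exact recovery with probability tending to one?}
\end{quote}

\subsection{Main contribution}

Let $\cR_\eps$ be the minimax expected mis-match of $\eps$-node-DP estimators, for a fixed balance parameter $\beta>1$. Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:rate}) is that
\begin{equation}\label{eq:headline}
\cR_\eps=\exp\{-(1+o(1))\min(\mathrm{Signal},\eps)\}
\qquad\text{whenever}\qquad
\frac{\min(\mathrm{Signal},\eps)}{\log K}\to\infty .
\end{equation}
The only other hypothesis is that $a/n$ stays away from $1$. Thus both constants equal one, and the crossover is at $\eps=\mathrm{Signal}$. For fixed $K$, any diverging budget and any diverging signal give consistency, however slowly they grow.

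For fixed $K$, constant signal-to-noise ratio and $\mathrm{Signal}\gtrsim\log n$, we obtain two refinements. First, the risk is of order exactly $e^{-\eps}$ for $\eps\le(1-\Omega(1))\mathrm{Signal}$, and the rate \eqref{eq:headline} is attained in polynomial time with high probability (Theorem~\ref{thm:poly}). Second, above the non-private threshold, the optimal probability of exact recovery is
\[
\exp\{-(K-1)ne^{-\eps}\}+o(1)
\]
(Corollary~\ref{cor:window}). Up to the $o(1)$ term, this is the success probability of randomized response \cite{Warner} applied to the true labels.

The main obstacle is a factor of two. The Exponential Mechanism pays once for the change in the score and once for the change in the normalizing constant, and the general extension lemma of \cite{BCSZ} doubles the budget again. Our estimator labels the vertices in rounds and lets each vertex postpone its decision cheaply. This option keeps the normalizing constant stable. The noise added to a label grows from round to round, so that every vertex spends the same total budget whenever it decides.

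Several ingredients come from earlier work. Refining a rough labeling by local votes is standard \cite{GMZZ}, and Liu and Moitra \cite{LM} made such a refinement robust to corrupted vertices. Turning robustness into privacy is the theme of \cite{AUZ,HKMN}. Our stabilized scores are a variant of Lipschitz extensions based on deleting data \cite{RS,CD,LRSS}. We use privacy in place of sample splitting, as in \cite{DFH}. The idea of certifying the input, with brute force as a fallback, was used for this problem in \cite{MKLZ}.

\paragraph{Paper organization.}
Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:upper} describes the estimator, proves its privacy and states the upper bounds. Section~\ref{sec:lower} proves the lower bounds and combines the two sides. The accuracy proofs are in the appendices.

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $x\wedge y=\min(x,y)$. The Hamming distance is $d_H$. For matrices, $\|\cdot\|_1$ is the entrywise $\ell_1$ norm, and $\|\cdot\|_F$ and $\|\cdot\|_\op$ are the Frobenius and operator norms. Logarithms are natural.

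\section{Getting started: the model and the tools}\label{sec:setting}

\subsection{Model and accuracy}

Fix $\beta\ge1$ and $c_0\in(0,1)$. For $K\ge2$, let $\Sigma_\beta$ be the set of labelings $\sigma:[n]\to[K]$ whose classes all have size in $[n/(\beta K),\beta n/K]$. Given $\sigma_0\in\Sigma_\beta$, the entries $A_{uv}$, $u<v$, of the adjacency matrix are independent. They are $\Ber(p)$ if $\sigma_0(u)=\sigma_0(v)$ and $\Ber(q)$ otherwise, where
\[
p=a/n,\qquad q=b/n,\qquad 0\le q<p\le1-c_0 .
\]
As in \cite{KZ}, the parameters are known. An \emph{orbit} is the set of relabelings $\pi\circ\sigma$ of a labeling $\sigma$ by permutations $\pi$ of $[K]$. The mis-match ratio is
\[
r(\sigma_0,\sigma)=d(\sigma_0,\sigma)/n,\qquad d(\sigma_0,\sigma)=\min_\pi d_H(\sigma_0,\pi\circ\sigma).
\]

\paragraph{The signal.}
Let $I=-2\log\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big)$, and put
\begin{equation}\label{eq:signal}
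S=\mathrm{Signal}=\bar nI,\qquad
\bar n=\max\Big\{\frac n{\beta K},\ \frac12\Big(n-(K-2)\frac{\beta n}K\Big)\Big\}.
\end{equation}
Any two classes together have at least $2\bar n$ vertices. We have $S=nI/2$ for $K=2$ and $S=nI/(\beta K)$ for $K\ge4$, as in \cite{ZZ,KZ}. For $K=3$ and $1<\beta<2$, two classes cannot both have the minimal size, so $S$ exceeds the value $nI/(3\beta)$ used there. We will often use
\begin{equation}\label{eq:basic}
S\le nI/K\le\beta S,\qquad e^{-I/2}\ge c_0 .
\end{equation}
In particular, $n/K$ is large whenever $S$ is.

\subsection{Node-level differential privacy}

Let $\dn(A,A')$ be the least size of a vertex set that meets every pair on which $A$ and $A'$ differ. The graphs are \emph{adjacent} if $\dn(A,A')\le1$. An estimator $\hat\sigma$ is \emph{$(\eps,\delta)$-node-DP} if
\[
\Prob(\hat\sigma(A)\in E)\le e^\eps\,\Prob(\hat\sigma(A')\in E)+\delta
\]
for all adjacent $A,A'$ and all sets $E$. It is \emph{$\eps$-node-DP} if this holds with $\delta=0$. Optimizing over $\eps$-node-DP estimators, we define
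\[
\cR_\eps=\inf_{\hat\sigma}\sup_{\sigma_0\in\Sigma_\beta}\E\,r(\sigma_0,\hat\sigma),
\qquad
\cP_\eps=\sup_{\hat\sigma}\inf_{\sigma_0\in\Sigma_\beta}\Prob\big(r(\sigma_0,\hat\sigma)=0\big).
\]

\subsection{Exponential Mechanism and stabilized scores}

Suppose that a score $F(\sigma)$ changes by at most $\Delta$ between adjacent graphs. Then sampling $\sigma$ with probability proportional to $e^{-\eps F(\sigma)/(2\Delta)}$ is $\eps$-node-DP \cite{MT}. To build such scores, we start from a real function $f(B)$ of a set $B\subseteq[n]$ of ignored vertices. For $\kappa>0$ we put
\[
\St_\kappa f=\min_{B\subseteq[n]}\ \max_{B'\supseteq B}\ \big\{f(B')+2\kappa|B|-\kappa|B'|\big\}.
\]

\begin{lemma}[Stabilization]\label{lem:stab}
Let $f,g$ be real functions on the subsets of $[n]$.
\begin{enumerate}
\item[(i)] If $f\le g+c$ for a constant $c$, then $\St_\kappa f\le\St_\kappa g+c$.
\item[(ii)] If $f$ and $g$ agree on all sets containing some vertex $u$, then $|\St_\kappa f-\St_\kappa g|\le3\kappa$.
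\item[(iii)] $\min_B\{f(B)+\kappa|B|\}\le\St_\kappa f\le\max_B\{f(B)-\kappa|B|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (iii), take $B'=B$ for the lower bound and $B=\emptyset$ for the upper bound. For (ii), let $f^u(B)=f(B\cup\{u\})$. Adding $u$ to the set $B$ that is optimal for $f^u$ gives $\St_\kappa f\le\St_\kappa f^u+2\kappa$. Adding $u$ to each $B'$ gives $\St_\kappa f\ge\St_\kappa f^u-\kappa$. The same bounds hold for $g$, and $f^u=g^u$.
\end{proof}

\section{The upper bound: labeling the vertices in rounds}\label{sec:upper}

\subsection{The estimator}\label{sec:estimator}

The estimator depends on an integer $T\ge12/c_0$, the number of rounds.

\paragraph{Step 0: padding.}
Turn each non-edge into an edge independently with probability $p/T^2$. This produces another SBM, whose signal is at least $(1-6/(c_0T))S$ and whose likelihood ratios are bounded (Lemma~\ref{lem:pad}). In the rest of this subsection and in Appendix~\ref{app:main}, the symbols $A,p,q,I,S$ refer to the padded model. We also replace $\eps$ by $\eps\wedge S$, which only strengthens the privacy guarantee. Define $\ell_{vv}=0$ and, for $u\ne v$,
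\begin{equation}\label{eq:ell}
\ell_{uv}=A_{uv}\log\frac pq+(1-A_{uv})\log\frac{1-p}{1-q}.
\end{equation}
We use the parameters
\[
\lambda=\frac\eps{T+3},\qquad \mu_t=(T+1-t)\lambda,\qquad \kappa=\frac\lambda{12T},\qquad \kappa_0=C_0S,\qquad m_0=\frac{\xi n}K .
\]
The constants $C_0$ and $\xi$ depend only on $T,\beta,c_0$ and are specified in \eqref{eq:constants}.

\paragraph{Step 1: a rough labeling.}
For $\sigma\in\Sigma_\beta$, let
\[
L_B(\sigma)=\sum_{u<v:\ u,v\notin B}\ell_{uv}\1\{\sigma(u)=\sigma(v)\},
\qquad
F_0(\sigma)=\St_{\kappa_0}\big[B\mapsto-L_B(\sigma)\big].
\]
Draw $\tilde\sigma\in\Sigma_\beta$ with probability proportional to $\exp\{-\lambda F_0(\sigma)/(6\kappa_0)\}$. This labeling defines the votes
\[
V_{vk}(B)=\sum_{u\notin B}\ell_{uv}\1\{\tilde\sigma(u)=k\}.
\]
Let $y_B(v)$ be the smallest $k$ that maximizes $V_{vk}(B)$.

\paragraph{Step 2: the rounds.}
Let $W_1=[n]$. In round $t=1,\dots,T$, each vertex of $W_t$ either receives a label or postpones, which we write as $\bot$. Let $\mathcal Z_t$ be the set of maps $z:W_t\to[K]\cup\{\bot\}$ for which $z(v)\notin\{\bot,\tilde\sigma(v)\}$ at no more than $m_0$ vertices. For $z\in\mathcal Z_t$, put
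\[
f_z(B)=\mu_t\min\Big\{2m_0,\ \#\big\{v\in W_t:z(v)\notin\{\bot,y_B(v)\}\big\}\Big\},
\qquad F_t(z)=\St_\kappa f_z .
\]
Draw $z_t\in\mathcal Z_t$ with probability proportional to
\begin{equation}\label{eq:round}
\omega_A(z)=\exp\{-\lambda|z^{-1}(\bot)|-F_t(z)\}.
\end{equation}
Set $\hat\sigma(v)=z_t(v)$ wherever $z_t(v)\ne\bot$, and let $W_{t+1}=z_t^{-1}(\bot)$. The vertices of $W_{T+1}$ receive the label $1$.

\begin{lemma}[Privacy]\label{lem:privacy}
If $T\log(K+1)\le\lambda/2$, then the transcript $(\tilde\sigma,z_1,\dots,z_T)$, and hence $\hat\sigma$, is $\eps$-node-DP.
\end{lemma}

\begin{proof}
Padding two adjacent graphs with the same random pairs keeps them adjacent. So it suffices to consider padded graphs $A,A'$ that differ only at a vertex $u$. Fix a transcript. By Lemma~\ref{lem:stab}(ii), $F_0$ changes by at most $3\kappa_0$, so Step 1 contributes at most $\lambda$ to the log-likelihood ratio.

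Consider round $t$. If $u\in B$ and $v\neq u$, then $y_B(v)$ does not depend on the edges at $u$. Hence $F_t(z)$ changes by at most $3\kappa$ between $A$ and $A'$ whenever $u\notin W_t$ or $z(u)=\bot$. If $u\notin W_t$, the round therefore contributes at most $6\kappa$.

Suppose that $u\in W_t$, and let $z^u\in\mathcal Z_t$ be $z$ with its value at $u$ set to $\bot$. By Lemma~\ref{lem:stab}(i), on either graph,
\[
F_t(z^u)\le F_t(z)\le F_t(z^u)+\mu_t .
\]
It follows that $\omega_A(z)/\omega_{A'}(z)\le\exp\{3\kappa+\mu_t\1\{z(u)\ne\bot\}\}$, and that $\omega_{A'}(z)\le e^\lambda\omega_{A'}(z^u)$. The second inequality controls the normalizing constant:
\[
\sum_z\omega_{A'}(z)\le(1+Ke^\lambda)\sum_{z:\,z(u)=\bot}\omega_{A'}(z)\le(K+1)e^{\lambda+3\kappa}\sum_z\omega_A(z).
\]
So the round contributes at most $6\kappa+\lambda+\log(K+1)+\mu_t\1\{z_t(u)\ne\bot\}$.

If $u$ receives its label in round $t$, the total is at most
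\[
\lambda+6T\kappa+T\log(K+1)+t\lambda+\mu_t\le(T+3)\lambda=\eps .
\]
If $u$ postpones in every round, the same bound holds without the term $\mu_t$.
\end{proof}

\subsection{The main theorem: the rate of the estimator}

\begin{theorem}[Sharp $\eps$-node-DP risk bound]\label{thm:main}
For every $\eta\in(0,1)$ there is $C=C(\eta,\beta,c_0)$ with the following property. If $\mathrm{Signal}\wedge\eps\ge C\log K$, then the estimator with $T=\lceil12/(c_0\eta)\rceil$ rounds is $\eps$-node-DP and
\[
\sup_{\sigma_0\in\Sigma_\beta}\E\,r(\sigma_0,\hat\sigma)\le\exp\{-(1-\eta)(\mathrm{Signal}\wedge\eps)\}.
\]
\end{theorem}

The hypotheses of \cite[Section 3.2]{KZ} imply $(\mathrm{Signal}\wedge\eps)/\log K\to\infty$, so the theorem covers their range when $a/n$ stays away from $1$. It also allows $b=0$, $b/a\to1$, slowly growing degrees and every fixed $\beta\ge1$.

\paragraph{Proof sketch.}
The rough labeling makes at most $m_0$ errors (Lemma~\ref{lem:rough}). Given this, the votes misclassify about $ne^{-S}$ vertices, and ignoring a small set $B$ spoils only a small multiple of $|B|$ further votes (Lemma~\ref{lem:votes}). Hence $F_t(z)$ is close to $\mu_t$ times the number of wrong labels in $z$. A typical vertex reaches round $t$ with probability about $e^{-(t-1)\lambda}$, and is then mislabeled with probability about $e^{-\mu_t}$. The product is $e^{-T\lambda}\approx e^{-\eps}$ for every $t$. The proof is in Appendix~\ref{app:main}.

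\subsection{Logarithmic degrees: polynomial time and exact recovery}

A different estimator gives finer results in the following regime.

\begin{assumption}\label{ass:log}
The number $K$ is fixed, $b/a$ stays in a compact subset of $(0,1)$, and $\mathrm{Signal}\ge c_1\log n$ for some constant $c_1>0$.
\end{assumption}

Running times refer to exact real arithmetic, including eigendecompositions. Privacy holds for all inputs, while the running time guarantee is probabilistic.

\begin{theorem}[The sharp rate in polynomial time]\label{thm:poly}
Under Assumption~\ref{ass:log}, for every $\eta\in(0,1)$ there is a constant $C$ such that, for all large $n$ and all $\eps>0$, some $\eps$-node-DP estimator satisfies
\[
\sup_{\sigma_0\in\Sigma_\beta}\E\,r(\sigma_0,\hat\sigma)\le Ce^{-\eps}+e^{-(1-\eta)\mathrm{Signal}}.
\]
It runs in time polynomial in $n$ with probability at least $1-Ce^{-(\mathrm{Signal}\wedge\eps)}$.
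\end{theorem}

\begin{theorem}[Exact recovery in the critical window]\label{thm:window}
Suppose that Assumption~\ref{ass:log} holds with $c_1>1$ and that $\eps=\log n+O(1)$. Then
\[
\cP_\eps\ge\exp\{-(K-1)ne^{-\eps}\}-o(1).
\]
\end{theorem}

Both theorems are proved in Appendix~\ref{app:log}.

\section{The lower bound}\label{sec:lower}

In this section $\beta>1$, so that a single vertex can change its community. The first bound follows the reduction to one vertex in \cite{ZZ} and the coupling argument in \cite{KZ}. Its consequence that consistency needs $\eps\to\infty$ was proved in \cite{MDFL} for equal communities.

\begin{theorem}[Expected mis-match]\label{thm:lower}
Let $\gamma\in(0,1)$ and $S_\gamma=(1+2\beta\gamma)\mathrm{Signal}$. There are $c,C>0$, depending only on $\beta$ and $\gamma$, such that for $n/K\ge C$ every $(\eps,\delta)$-node-DP estimator satisfies
\[
\sup_{\sigma_0\in\Sigma_\beta}\E\,r(\sigma_0,\hat\sigma)\ge\frac cK\max\Big\{\frac{1-\delta}{1+e^\eps},\ \exp\Big(-S_\gamma-\sqrt{2S_\gamma/c_0}\Big)\Big\}.
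\]
\end{theorem}

\begin{proof}
\textbf{Step 1: a prior with many free vertices.}
Consider the real class sizes in which two classes have size $\bar n$ and the others share the remainder equally. All of them lie in $[n/(\beta K),\beta n/K]$. Average these sizes with the equal sizes $n/K$, using weights $1-\gamma$ and $\gamma$, and round to integers with sum $n$. This gives a labeling $\sigma^*$ whose class sizes are at distance at least $\gamma(1-1/\beta)n/K-1$ from both ends of the interval.

Let $J$ be a set of $j=\lfloor\gamma(1-1/\beta)n/(6\beta K)\rfloor$ vertices of class $1$. Draw $\sigma_0$ by giving the vertices of $J$ independent uniform labels in $\{1,2\}$ and keeping the other labels of $\sigma^*$. For large $n/K$ we always have $\sigma_0\in\Sigma_\beta$, and classes $1$ and $2$ have at most $n_1=\lfloor\bar n+2\gamma n/K\rfloor$ vertices each. Note that $n_1I\le S_\gamma$.

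\textbf{Step 2: removing the permutation.}
Let $\hat\pi$ minimize $d_H(\pi\circ\hat\sigma,\sigma^*)$, and let $\psi=\hat\pi\circ\hat\sigma$. This is a function of $\hat\sigma$ alone. We claim that
\[
d(\sigma_0,\hat\sigma)\ge\#\{v\in J:\psi(v)\ne\sigma_0(v)\}.
\]
This is clear if $d(\sigma_0,\hat\sigma)\ge j$. Otherwise let $\pi$ attain $d(\sigma_0,\hat\sigma)$. Both $\pi\circ\hat\sigma$ and $\psi$ are within distance $2j$ of $\sigma^*$, so they differ at no more than $4j$ vertices. Every class of $\hat\sigma$ has more than $n/(\beta K)-j\ge5j$ vertices, so $\pi=\hat\pi$ and the claim follows.

\textbf{Step 3: testing one vertex.}
Fix $v\in J$ and condition on all other labels. Let $\alpha_k$ be the probability that $\psi(v)\ne k$ when $\sigma_0(v)=k$. The two graph laws can be coupled so that the graphs are adjacent. Hence $1-\alpha_1\le e^\eps\alpha_2+\delta$ and $1-\alpha_2\le e^\eps\alpha_1+\delta$, which gives
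\[
\frac{\alpha_1+\alpha_2}2\ge\frac{1-\delta}{1+e^\eps}.
\]

The two laws differ only on the pairs joining $v$ to classes $1$ and $2$, and extra observations can only help a test. So $\alpha_1+\alpha_2\ge\sum_x\min(P_1(x),P_2(x))$, where $P_1=\Ber(p)^{n_1}\otimes\Ber(q)^{n_1}$ and $P_2=\Ber(q)^{n_1}\otimes\Ber(p)^{n_1}$. Under the probability measure $P_*=e^{n_1I}\sqrt{P_1P_2}$ the coordinates are i.i.d., so $X=\log(P_1/P_2)$ has mean zero. The inequality $\sqrt{xy}\log^2(x/y)\le4(\sqrt x-\sqrt y)^2$ shows that the log-likelihood ratio of one coordinate has second moment at most $8e^{I/2}(1-e^{-I/2})\le4I/c_0$. Thus $\E_*X^2\le8n_1I/c_0$, and Jensen's inequality gives
\[
\sum_x\min(P_1(x),P_2(x))=e^{-n_1I}\,\E_*e^{-|X|/2}\ge\exp\Big(-S_\gamma-\sqrt{2S_\gamma/c_0}\Big).
\]
Summing over $v\in J$ and using $j/n\gtrsim1/K$ completes the proof.
\end{proof}

The second bound is a packing argument in the style of \cite{HT}.

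\begin{theorem}[Exact recovery]\label{thm:lower-exact}
If $K$ is fixed and $\eps=\log n+O(1)$, then $\cP_\eps\le\exp\{-(K-1)ne^{-\eps}\}+o(1)$.
\end{theorem}

\begin{proof}
Let $\sigma$ have classes as equal as possible. For large $n$, the labelings $\sigma'$ with $d_H(\sigma,\sigma')\le\sqrt n$ belong to $\Sigma_\beta$ and lie in distinct orbits. Suppose that $\hat\sigma$ succeeds with probability at least $P$ under every labeling in $\Sigma_\beta$. The graph laws under $\sigma$ and $\sigma'$ can be coupled at node distance at most $d_H(\sigma,\sigma')$. So, under $\sigma$, the output falls in the orbit of $\sigma'$ with probability at least $Pe^{-\eps d_H(\sigma,\sigma')}$. Summing over $\sigma'$,
\[
1\ge P\sum_{i\le\sqrt n}\binom ni(K-1)^ie^{-\eps i}=P\,\big(\exp\{(K-1)ne^{-\eps}\}-o(1)\big).\qedhere
\]
\end{proof}

\subsection{Matching the two sides}

\begin{corollary}[Sharp minimax rate]\label{cor:rate}
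Let $\beta>1$ and $\eta\in(0,1)$. There is $C=C(\eta,\beta,c_0)$ such that, if $\mathrm{Signal}\wedge\eps\ge C\log K$, then
\[
e^{-(1+\eta)(\mathrm{Signal}\wedge\eps)}\le\cR_\eps\le e^{-(1-\eta)(\mathrm{Signal}\wedge\eps)}.
\]
The same bounds hold for the minimax risk under $(\eps,\delta)$-node-DP, for every $\delta\le1/2$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Theorem~\ref{thm:lower} for $\gamma=\eta/(4\beta)$, using \eqref{eq:basic} to see that $n/K$ is large.
\end{proof}

Likewise, Theorems~\ref{thm:poly} and~\ref{thm:lower} give $\cR_\eps\asymp e^{-\eps}$ for all $\eps\le(1-\eta)\mathrm{Signal}$, under Assumption~\ref{ass:log}.

\begin{corollary}[Exact-recovery threshold]\label{cor:window}
Let $\beta>1$, and suppose that Assumption~\ref{ass:log} holds with $c_1>1$. Then, uniformly in $\eps>0$,
\[
\cP_\eps=\exp\{-(K-1)ne^{-\eps}\}+o(1).
\]
In particular, $\cP_\eps\to1$ if and only if $\eps-\log n\to\infty$. In that case the estimator of Theorem~\ref{thm:poly}, with $\eta$ small, achieves exact recovery.
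\end{corollary}

\begin{proof}
Theorems~\ref{thm:window} and~\ref{thm:lower-exact} give the formula when $\eps-\log n$ is bounded. The general case follows because $\cP_\eps$ is nondecreasing in $\eps$. The last claim follows from $\Prob(r>0)\le n\,\E r$.
\end{proof}

\section{Conclusion and open problems}

At the level of error exponents, node privacy costs exactly as much as hiding each vertex's own label by randomized response. The influence of a vertex on the labels of the other vertices can be hidden at a cost of lower order.

\paragraph{Open problems.}
\begin{enumerate}
\item \textbf{Bounded budgets.} For fixed $\eps$ we determine the risk only up to a constant factor. Does it converge to the randomized-response value $(K-1)/(e^\eps+K-1)$ as $\mathrm{Signal}\to\infty$?
\item \textbf{Efficiency in the whole range.} The estimator of Theorem~\ref{thm:main} takes exponential time, and Theorem~\ref{thm:poly} needs Assumption~\ref{ass:log}. Can the sharp exponent be attained efficiently for sparser graphs, for growing $K$, or in worst-case polynomial time?
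\item \textbf{Exactly equal communities.} Our upper bounds hold for $\beta=1$, but our lower bounds do not cover this case, where one label cannot change alone. What is the sharp rate there?
\end{enumerate}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We work in the padded model, with $\eps\le S$. Constants may depend on $T,\beta,c_0$. We assume that $\eps/\log K$ exceeds a sufficiently large constant. Then $m_0$ is large by \eqref{eq:basic}, and Lemma~\ref{lem:privacy} applies.

Write $\E_p$ and $\E_q$ for expectations over a within-class pair and an across-class pair. By Lemma~\ref{lem:mgf}, for each $s>0$ there is a constant $C_s\ge1$ such that
\begin{equation}\label{eq:mgf}
\E_pe^{-\ell/2}=\E_qe^{\ell/2}=e^{-I/2},\qquad
\max\{\E_pe^{t\ell},\E_qe^{t\ell}\}\le e^{C_sI}\quad\text{for }|t|\le s .
\end{equation}
We set
\begin{equation}\label{eq:constants}
\begin{gathered}
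C_0=2C_1\beta^2+4\beta^2+4,\qquad \theta=\frac1{24T^2},\qquad s=2T\Big(2+\frac1\theta\Big),\\
\gamma=\frac1{\beta C_{2s}},\qquad \xi=\min\Big\{\theta\gamma,\ \frac1{2T\beta(C_1+1)}\Big\}.
\end{gathered}
\end{equation}

\subsection{The rough labeling}

\begin{lemma}\label{lem:rough}
The event $\mathcal E=\{d(\sigma_0,\tilde\sigma)\le m_0\}$ has probability at least $1-e^{-\eps}$.
\end{lemma}

\begin{proof}
Write $d=d(\sigma_0,\sigma)$, $c=1/(8\beta)$ and $x=cSm_0/4$. We use two counting bounds. The first is $\sum_Be^{-S|B|}\le\exp(ne^{-S})$. The second is that, for $y\ge c'\eps$ with $c'>0$ fixed,
\begin{equation}\label{eq:count}
\sum_{\text{orbits with }d>m_0}e^{-yd}\le e^{-ym_0/2}(1+Ke^{-y/2})^n\le e^{-ym_0/4}.
\end{equation}
The last step holds because $K^2e^{-y/2}\le\xi y/4$ when $\eps/\log K$ is large.

The difference $L_\emptyset(\sigma_0)-L_B(\sigma_0)$ is a sum of at most $|B|\beta n/K$ independent terms. By \eqref{eq:mgf} and \eqref{eq:basic},
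\begin{equation}\label{eq:bad1}
\Prob\big(|L_\emptyset(\sigma_0)-L_B(\sigma_0)|>\kappa_0|B|/2+x\big)\le2e^{C_1\beta^2S|B|-\kappa_0|B|/2-x}\le2e^{-S|B|-x}.
\end{equation}
Next, let $N_B$ count the pairs outside $B$ that are joined by exactly one of the partitions $\sigma$ and $\sigma_0$. Each vertex lies in at most $2\beta n/K$ disagreeing pairs, so Lemma~\ref{lem:pairs} gives $N_B\ge nd/(4\beta K)-2\beta n|B|/K$. Therefore
\[
\E\,e^{(L_B(\sigma)-L_B(\sigma_0))/2}=e^{-IN_B/2}\le e^{-cSd+\beta^2S|B|},
\]
and
\begin{equation}\label{eq:bad2}
\Prob\big(L_B(\sigma)-L_B(\sigma_0)>\kappa_0|B|/2-cSd\big)\le e^{-cSd/2-S|B|}.
\end{equation}
Sum \eqref{eq:bad1} over all $B$, and \eqref{eq:bad2} over all $B$ and all orbits in $\Sigma_\beta$ with $d>m_0$. Since $ne^{-S}\le m_0$, the total is $e^{-\Omega(Sm_0)}$.

Outside these events, Lemma~\ref{lem:stab}(iii) gives, for every $\sigma\in\Sigma_\beta$ with $d>m_0$,
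\[
F_0(\sigma_0)\le-L_\emptyset(\sigma_0)+x,\qquad F_0(\sigma)\ge-L_\emptyset(\sigma_0)-x+cSd .
\]
Hence $F_0(\sigma)-F_0(\sigma_0)\ge cSd/2$. The score $F_0$ is constant on orbits, and all orbits in $\Sigma_\beta$ have $K!$ elements. So \eqref{eq:count} with $y=c\lambda/(12C_0)$ bounds the conditional probability of $\mathcal E^c$ by $e^{-\Omega(\eps m_0)}$. As $m_0$ is large, the lemma follows.
\end{proof}

\subsection{Stability of the votes}

From now on we relabel $\sigma_0$, by a permutation that depends only on $\tilde\sigma$ and $\sigma_0$, so that $d_H(\sigma_0,\tilde\sigma)=d(\sigma_0,\tilde\sigma)$.

\begin{lemma}\label{lem:votes}
There is a function $G\ge0$ of $(A,\tilde\sigma)$ such that $\E[G\1_{\mathcal E}]\le5nKe^{-(1-2/T)\eps}$ and
\[
\#\{v:y_B(v)\ne\sigma_0(v)\}\le G+2\theta|B|\qquad\text{for all $B$ with }|B|\le\gamma n/K .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: few vertices have a small margin.}
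Let $h=S/T$. Let $\Lambda$ be the set of $v$ such that $V_{v\sigma_0(v)}(\emptyset)\le V_{vl}(\emptyset)+h$ for some $l\ne\sigma_0(v)$. First replace $\tilde\sigma$ by a deterministic labeling $\tau$ with at most $m_0$ errors, and write $\Lambda(\tau)$ for the resulting set.

Fix $v$, and let $k=\sigma_0(v)\ne l$. In $\E\exp\{(V_{vl}(\emptyset)-V_{vk}(\emptyset))/2\}$, at least $2\bar n-m_0-1$ correctly labeled vertices contribute a factor $e^{-I/2}$ each. Each mislabeled vertex contributes at most $e^{C_1I}$. By the choice of $\xi$,
\[
\Prob(v\in\Lambda(\tau))\le K\exp\{h/2-S+(C_1+1)Im_0\}\le Ke^{-(1-1/T)S}.
\]
The event $v\in\Lambda(\tau)$ depends only on the edges at $v$. Let $A^{-v}$ be $A$ with those edges erased. The rough labeling is $\lambda$-node-DP, so the probability that it equals $\tau$ on input $A$ is at most $e^\lambda$ times that probability on input $A^{-v}$. The latter is independent of the edges at $v$. Summing over $\tau$ gives
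\[
\Prob(v\in\Lambda,\ \mathcal E)\le Ke^{\lambda-(1-1/T)S}\le Ke^{-(1-2/T)\eps}.
\]

\textbf{Step 2: a uniform bound on rectangles.}
Define
\[
G_0=\max_{B,Y\subseteq[n]}\Big\{s\Big|\sum_{u\in B,\,v\in Y}\ell_{uv}\Big|-C_{2s}I|B||Y|-S(|B|+|Y|)\Big\}\ge0 .
\]
The inner sum involves at most $|B||Y|$ independent variables, each with coefficient $1$ or $2$. Bound the maximum by a sum and treat $B=Y=\emptyset$ separately. Then \eqref{eq:mgf} gives
\[
\E e^{G_0}\le1+2\big((1+e^{-S})^{2n}-1\big)\le(1+e^{-S})^{4n},
\]
so $\E G_0\le4ne^{-S}$.

\textbf{Step 3: ignoring a set of vertices.}
Let $|B|\le\gamma n/K$, so that $C_{2s}I|B|\le S$, and put $B_k=B\cap\tilde\sigma^{-1}(k)$. If $v\notin\Lambda$ and $y_B(v)\ne\sigma_0(v)$, then $|\sum_{u\in B_k}\ell_{uv}|>h/2$ for some $k$. Let $Y$ be the set of such vertices for one value of $k$ and one sign of the sum. The definition of $G_0$ gives
\[
(2+1/\theta)S|Y|=s|Y|h/2\le2S|Y|+S|B_k|+G_0 ,
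\]
so $|Y|\le\theta|B_k|+\theta G_0/S$. Summing over $k$ and the two signs proves the lemma with $G=|\Lambda|+KG_0$.
\end{proof}

\subsection{Accuracy of the rounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on $(A,\tilde\sigma)$ in $\mathcal E$, and put $D=\eps G$. For $z\in\mathcal Z_t$, let $w(z)$ count the vertices with $z(v)\notin\{\bot,\sigma_0(v)\}$. Then $w(z)\le2m_0$. We claim that
\[
|f_z(B)-\mu_tw(z)|\le D+\kappa|B|\qquad\text{for all }B\subseteq[n].
\]
For $|B|\le\gamma n/K$ this follows from Lemma~\ref{lem:votes}, since $\mu_t\le\eps$ and $2\theta\mu_t\le\kappa$. For larger $B$, the left side is at most $2\mu_tm_0\le2\theta\mu_t\gamma n/K\le\kappa|B|$. Lemma~\ref{lem:stab}(iii) now yields
\[
|F_t(z)-\mu_tw(z)|\le D .
\]
Every $z$ with $w(z)=0$ belongs to $\mathcal Z_t$. So the weights \eqref{eq:round} sum to at least $e^{-D}(1+e^{-\lambda})^{|W_t|}$. Given the earlier rounds, we obtain
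\[
\Prob(z_t=z)\le e^{2D}\,\frac{\exp\{-\lambda|z^{-1}(\bot)|-\mu_tw(z)\}}{(1+e^{-\lambda})^{|W_t|}} .
\]
The right side factorizes over the vertices, and hence
\[
\E e^{w(z_t)}\le e^{2D}(1+eKe^{-\mu_t})^{|W_t|},\qquad
\E e^{|W_{t+1}|}\le e^{2D}(1+e^{1-\lambda}+Ke^{-\mu_t})^{|W_t|}.
\]
Let $\rho=3Ke^{-\lambda}\le1/2$. By Jensen's inequality, still given the earlier rounds,
\[
\E w(z_t)\le2D+\rho^{T+1-t}|W_t|,\qquad \E|W_{t+1}|\le2D+\rho|W_t| .
\]
Averaging over the rounds, induction gives $\E|W_t|\le\rho^{t-1}n+4D$. Thus each of $w(z_1),\dots,w(z_T)$ and $|W_{T+1}|$ has conditional mean at most $\rho^Tn+4D$. Their sum bounds the number of errors. By Lemmas~\ref{lem:rough} and~\ref{lem:votes},
\[
\E\,r(\sigma_0,\hat\sigma)\le(T+1)\Big[(3K)^Te^{-T\eps/(T+3)}+20\eps Ke^{-(1-2/T)\eps}\Big]+e^{-\eps}\le e^{-(1-4/T)\eps}.
\]
By Lemma~\ref{lem:pad}, the present $\eps$ is at least $1-6/(c_0T)$ times the original value of $\mathrm{Signal}\wedge\eps$. Since $10/(c_0T)\le\eta$, the theorem follows.
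\end{proof}

\section{Proofs of Theorems~\ref{thm:poly} and~\ref{thm:window}}\label{app:log}

There is no padding in this appendix. Constants may depend on $\eta,\beta,c_0$ and on the constants in Assumption~\ref{ass:log}, and $n$ is large. We have $I\asymp p$ and $S\asymp a\gtrsim\log n$. The variables \eqref{eq:ell} satisfy $|\ell_{uv}|\lesssim A_{uv}+p$ and the identities in \eqref{eq:mgf}. By Jensen's inequality, $\E_p\ell\ge I$ and $\E_q\ell\le-I$.

Let $\bL=(\ell_{uv})$. For a labeling $\tau$, let $\bar\bL_\tau$ have $(u,v)$ entry $\E_p\ell$ if $\tau(u)=\tau(v)$ and $\E_q\ell$ otherwise. This matrix has rank at most $K$ and entries $O(a/n)$.

\subsection{A certified soft labeling}

A \emph{soft labeling} is a matrix $x\in[0,1]^{n\times K}$ whose rows $x_v$ sum to at most one. We view ordinary labelings as $0/1$ matrices. Put $h=\eta S/3$, and define the soft labeling $\Phi_A(x)$ by
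\[
\Phi_A(x)_{vk}=\min\Big\{1,\ \frac1h\Big((\bL x)_{vk}-\max_{l\ne k}(\bL x)_{vl}\Big)_+\Big\}.
\]
Let $\Lambda_A(x)$ be the set of rows of $\bL x$ whose two largest entries differ by less than $2h$.

We initialize by spectral clustering, in the spirit of \cite{LR}. Let $\hat\bL$ be a best rank-$K$ approximation of $\bL$, and let $\Delta=2I\sqrt{n/(\beta K)}$. Choose $K$ rows of $\hat\bL$ such that the Euclidean balls of radius $\Delta/5$ around them cover as many rows as possible. Let $\tau(A)$ assign each vertex to the nearest chosen row. All ties are broken deterministically. Let $x(A)$ be the result of applying $\Phi_A$ to $\tau(A)$ a total of $n$ times.

For a large constant $M$, let $\cH$ be the set of graphs for which $\tau=\tau(A)$ and $x=x(A)$ satisfy the following conditions.
\begin{enumerate}
\item[(H1)] Every class of $\tau$ has at least $n/(2\beta K)$ vertices, $\|\bL-\bar\bL_\tau\|_\op\le M\sqrt a$, and $\|x-\tau\|_1\le Mn/a$.
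\item[(H2)] $\sum_{v\in\Lambda_A(x)}|\ell_{uv}|\le M$ for every $u$.
\item[(H3)] $\|\Phi_A(x)-x\|_1\le1/a$.
\end{enumerate}
Computing $x(A)$ and testing membership in $\cH$ take polynomial time.

We record three facts. Let $\gamma_0>0$ be a small constant, and let $e\in[-1,1]^{n\times K}$ satisfy $\|e\|_1\le\gamma_0n$.
\begin{enumerate}
\item[(P1)] If $\|\bL-\bar\bL_\tau\|_\op=O(\sqrt a)$, then only $O(\|e\|_1/a)$ rows of $\bL e$ have an entry of absolute value at least $h/4$. Indeed, the entries of $\bar\bL_\tau e$ are at most $h/8$ in absolute value, and $\|(\bL-\bar\bL_\tau)e\|_F^2=O(a\|e\|_1)$.
\item[(P2)] If $\max_u\sum_{v\in\Lambda}|\ell_{uv}|=O(1)$, then the rows of $\bL e$ indexed by $\Lambda$ have total $\ell_1$ norm $O(\|e\|_1)$.
\item[(P3)] Row $v$ of $\Phi_A(x)$ is an $O(1/a)$-Lipschitz function of row $v$ of $\bL x$. If $v\notin\Lambda_A(x)$, it does not change when each entry of that row moves by less than $h/2$.
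\end{enumerate}

Let $\Lambda_0$ be the set of $v$ with $(\bL\sigma_0)_{v\sigma_0(v)}<(\bL\sigma_0)_{vl}+3h$ for some $l\ne\sigma_0(v)$. Chernoff's bound with parameter $1/2$ gives
\begin{equation}\label{eq:lambda0}
\Prob(v\in\Lambda_0)\le Ke^{3h/2-S+I/2}=O\big(e^{-(1-\eta/2)S}\big).
\end{equation}

\begin{lemma}[Typical graphs are certified]\label{lem:cert}
If $M$ is large enough, then with probability at least $1-2e^{-S}$ we have $A\in\cH$ and, after relabeling, $x(A)$ agrees with $\sigma_0$ outside $\Lambda_0$.
\end{lemma}

\begin{proof}
The implicit constants in this proof do not depend on $M$.

\textbf{Step 1: two likely events.}
We use the following consequence of \cite[Corollary 3.12 and Remark 3.13]{BvH}. Let $X$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, centered, bounded by $1$ and of variance at most $p$. Then $\Prob(\|X\|_\op\ge C\sqrt{np}+t)\le ne^{-t^2/C}$ for all $t\ge0$, with $C$ universal. Apply this to $A-\E A$, with $t$ a large multiple of $\sqrt a$. With probability at least $1-e^{-S}$,
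\begin{equation}\label{eq:spec}
\|\bL-\bar\bL_{\sigma_0}\|_\op=O(\sqrt a).
\end{equation}
In each row of $\bar\bL_{\sigma_0}\sigma_0$, the true label leads by at least $2S$. Since $3h\le S$ and $\|(\bL-\bar\bL_{\sigma_0})\sigma_0\|_F^2=O(an)$, we get $|\Lambda_0|=O(n/a)$.

Next fix a vertex $u$ and a set $Y\not\ni u$ of constant size $M_0$. Dropping the pairs inside $Y\cup\{u\}$ changes the rows of $\bL\sigma_0$ indexed by $Y$ by $O(M_0)$. It also makes these rows independent of each other and of the edges from $u$ to $Y$. As in \eqref{eq:lambda0}, each of them then has a margin below $3h+O(M_0)$ with probability at most $e^{-S/3}$. So the probability that some vertex has $M_0$ neighbors in $\Lambda_0$ is at most $n(ae^{-S/3})^{M_0}$, which is at most $e^{-S}$ for large $M_0$. Outside the two failure events,
\begin{equation}\label{eq:infl}
\max_u\sum_{v\in\Lambda_0}|\ell_{uv}|=O(M_0+p|\Lambda_0|)=O(1).
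\end{equation}

\textbf{Step 2: the initialization.}
By \eqref{eq:spec}, $\|\hat\bL-\bar\bL_{\sigma_0}\|_F^2\le8K\|\bL-\bar\bL_{\sigma_0}\|_\op^2=O(a)$. Call a row of $\hat\bL$ good if it is within $\Delta/10$ of the same row of $\bar\bL_{\sigma_0}$. Since $\Delta^2\asymp a^2/n$, all but $O(n/a)$ rows are good. One good row from each class would cover all good rows, so the chosen balls miss only $O(n/a)$ rows.

Rows of $\bar\bL_{\sigma_0}$ from different classes are at least $\Delta$ apart, so no ball contains good rows of two classes. The balls are therefore matched one-to-one with the classes, and every covered good row is assigned correctly. After relabeling, $\tau=\tau(A)$ has $O(n/a)$ errors. In particular, $\|\bar\bL_\tau-\bar\bL_{\sigma_0}\|_F=O(\sqrt a)$.

\textbf{Step 3: the iteration.}
Let $\mathcal X$ be the set of soft labelings that agree with $\sigma_0$ outside $\Lambda_0$. If a soft labeling $x$ is within $\ell_1$ distance $1$ of $\mathcal X$, then $\bL(x-\sigma_0)$ has entries $O(1)$ by \eqref{eq:infl}. Hence $\Lambda_A(x)\subseteq\Lambda_0$ and $\Phi_A(x)\in\mathcal X$. By Brouwer's theorem, $\Phi_A$ has a fixed point $x^*\in\mathcal X$.

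Let $y$ be a soft labeling with $\|y-x^*\|_1\le\gamma_0n$. Use (P2) and (P3) on the rows in $\Lambda_0$, and (P1) and (P3) on the other rows. This gives
\[
\|\Phi_A(y)-x^*\|_1=O(\|y-x^*\|_1/a)\le\tfrac12\|y-x^*\|_1 .
\]
Since $\|\tau-x^*\|_1=O(n/a)$, the iterates are within $1/(2a)$ of $x^*$ after $n-1$ steps. So $x(A)\in\mathcal X$, and (H1)--(H3) hold for large $M$.
\end{proof}

\begin{lemma}[Rewired vertices barely affect the others]\label{lem:side}
There are a constant $\gamma\in(0,1)$ and a number $\theta=O(1/a)$ with the following property. If $A,A'\in\cH$ differ only on pairs meeting $U$, and $|U|\le\gamma n$, then after relabeling $x(A')$,
\[
E:=\sum_{v\notin U}\|x(A)_v-x(A')_v\|_1\le\theta|U| .
\]
\end{lemma}

\begin{proof}
We may assume that $U\ne\emptyset$. Primes refer to $A'$. By (H1), the restriction of $\bar\bL_\tau-\bar\bL_{\tau'}$ to $U^c\times U^c$ has operator norm at most $2M\sqrt a$. Its rank is at most $2K$, and its entries have absolute value at least $2I$ wherever the two partitions disagree. So they disagree on at most $n|U|+O(n^2/a)$ pairs in total. Lemma~\ref{lem:pairs} and (H1) then give $\|x-x'\|_1=O(|U|+n/a)$ after relabeling.

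Let $e'$ be $x'$ with its rows outside $U$ set to zero, and let $e=x-x'+e'$. Then $\|e\|_1+\|e'\|_1\le E+2|U|$, which is at most $\gamma_0n$ if $\gamma$ is small. Outside $U$, the rows of $\bL x-\bL'x'$ equal those of $\bL e-\bL'e'$. We compare $\Phi_A(x)$ and $\Phi_{A'}(x')$ on these rows. On $\Lambda_A(x)\cap\Lambda_{A'}(x')$, use (H2), (P2) and (P3) for both graphs. On the other rows, use (P1) and (P3). Together with (H3), this gives
\[
E\le2/a+O\big((E+2|U|)/a\big).
\]
Since $a\to\infty$ and $|U|\ge1$, the claim follows.
\end{proof}

\subsection{Extension to all graphs}

The two estimators output an orbit, from which we then take a fixed representative. In place of the extension lemma of \cite{BCSZ}, we use the following observation, which avoids normalizing.

\begin{lemma}\label{lem:complete}
Let $\omega(\Gamma\mid A)\ge0$ be weights on orbits with $\omega(\Gamma\mid A)\le e^\eps\omega(\Gamma\mid A')$ for adjacent graphs. Suppose that $\sum_\Gamma\omega(\Gamma\mid A)\le Z$ for every $A$. Output $\Gamma$ with probability $(1-e^{-\eps})\omega(\Gamma\mid A)/Z$, and a failure symbol otherwise. This mechanism is $\eps$-node-DP.
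\end{lemma}

\begin{proof}
The probability of the failure symbol always lies in $[e^{-\eps},1]$.
\end{proof}

On failure we return a fixed labeling.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We may assume that $\eps\le S$, by lowering $\eps$. We may also assume that $\eps\ge(4/\gamma)\log K$, since otherwise a constant output suffices. Put
\[
\eps'=\frac{\eps-2\log K}{1+4\theta}=\eps-O(1).
\]
For a soft labeling $x$, let $Q_x$ label the vertices independently, giving $v$ the label $k$ with probability proportional to $e^{\eps'x_{vk}}$. These probabilities are at least $e^{-\eps'}/K$. They change by a factor of at most $e^{2\eps'\|x_v-x'_v\|_1}$ when $x_v$ is replaced by $x'_v$. Define
\[
\omega(\Gamma\mid A)=\max_{A'\in\cH}e^{-\eps\dn(A,A')}Q_{x(A')}(\Gamma).
\]
These weights satisfy the first condition of Lemma~\ref{lem:complete}. We show that the second holds with $Z=1+e^{-\eps}$.

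Fix $A$. Let $A_0\in\cH$ be nearest to $A$, with the distance attained by a vertex set $U_0$. Let $Q^0$ be the product measure that agrees with $Q_{x(A_0)}$ outside $U_0$ and is uniform on $U_0$. Suppose that $A'\in\cH$ is at distance $j\le\gamma n/2$ from $A$, attained by $U$. Then $|U_0|\le j$. Lemma~\ref{lem:side}, applied with $U\cup U_0$, gives after relabeling
\[
Q_{x(A')}(\sigma)\le e^{4\eps'\theta j}(Ke^{\eps'})^jK^{|U_0|}Q^0(\sigma)\le e^{\eps j}Q^0(\sigma)\qquad\text{for all }\sigma .
\]
Relabeling does not change the mass of an orbit. Taking the more distant graphs into account, we get $\omega(\Gamma\mid A)\le Q^0(\Gamma)+e^{-\eps\gamma n/2}$. The total weight is therefore at most $1+K^ne^{-\eps\gamma n/2}\le1+e^{-\eps}$.

For $A\in\cH$, the mechanism of Lemma~\ref{lem:complete} outputs each $\Gamma$ with probability at least $(1-2e^{-\eps})Q_{x(A)}(\Gamma)$. We can thus implement it by sampling from $Q_{x(A)}$ with probability $1-2e^{-\eps}$, and from the residual distribution by brute force otherwise. For $A\notin\cH$ we always use brute force. By Lemma~\ref{lem:cert}, the running time is polynomial with probability at least $1-2e^{-\eps}-2e^{-S}$, and
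\[
\E\,r(\sigma_0,\hat\sigma)\le2e^{-\eps}+2e^{-S}+Ke^{-\eps'}+\E|\Lambda_0|/n .
\]
The theorem now follows from \eqref{eq:lambda0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Choose $\eta$ with $(1-\eta/2)c_1>1$, so that $\Lambda_0=\emptyset$ with probability $1-o(1)$. Let $\cH_0$ consist of the graphs $A\in\cH$ for which $x(A)$ is an ordinary labeling. By Lemma~\ref{lem:cert}, with probability $1-o(1)$ we have $A\in\cH_0$ and $x(A)$ lies in the orbit of $\sigma_0$.

For any graph $A$, let $j_\Gamma$ be the distance from $A$ to $\{A'\in\cH_0:x(A')\in\Gamma\}$, which is $\infty$ if that set is empty. Put $\omega(\Gamma\mid A)=e^{-\eps j_\Gamma}$ and $\nu=(K-1)ne^{-\eps}=O(1)$. By Lemma~\ref{lem:complete}, it suffices to prove that, uniformly in $A$,
\[
\sum_\Gamma e^{-\eps j_\Gamma}\le e^\nu+o(1).
\]
The orbits with $j_\Gamma>\gamma n/2$ contribute at most $K^ne^{-\eps\gamma n/2}=o(1)$. For each other orbit, let the vertex set $U_\Gamma$ attain $j_\Gamma$. Let $\Gamma_0$ minimize $j_\Gamma$, and fix $\sigma^0\in\Gamma_0$. By Lemma~\ref{lem:side}, each of these orbits has a representative $\sigma_\Gamma$ that differs from $\sigma^0$ at no more than $\theta j_\Gamma$ vertices outside $U_\Gamma\cup U_{\Gamma_0}$.

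\emph{Orbits with $j_\Gamma\ge\sqrt{\log n}$.} If $j_\Gamma=j$, then $\sigma_\Gamma$ differs from $\sigma^0$ at no more than $(1+\theta)j$ vertices outside $U_{\Gamma_0}$, and $|U_{\Gamma_0}|\le j$. There are at most $K^j(enK/j)^{(1+\theta)j}$ such labelings. Since $n^\theta=O(1)$ and $ne^{-\eps}=O(1)$, their total weight is at most $(C/j)^j$ for a constant $C$. The sum over $j\ge\sqrt{\log n}$ is $o(1)$.

\emph{Orbits with $j_\Gamma<\sqrt{\log n}$.} We have $2\theta\sqrt{\log n}<1$. So for two such orbits, Lemma~\ref{lem:side} shows that $\sigma_\Gamma$ and $\sigma_{\Gamma'}$ agree exactly outside $U_\Gamma\cup U_{\Gamma'}$, up to a permutation of the labels. That permutation is the identity, because both labelings agree with $\sigma^0$ outside $O(\sqrt{\log n})$ vertices, and each class of $\sigma^0$ has linear size by (H1). The restrictions of the $\sigma_\Gamma$ to the complements of the $U_\Gamma$ are thus pairwise consistent, and they extend to a single labeling $\sigma^*$. Then $d_H(\sigma_\Gamma,\sigma^*)\le j_\Gamma$, and these orbits contribute at most
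\[
\sum_\sigma e^{-\eps d_H(\sigma,\sigma^*)}=\big(1+(K-1)e^{-\eps}\big)^n\le e^\nu .\qedhere
\]
\end{proof}

\section{Auxiliary results}

Write $H=1-e^{-I/2}=\frac12(\sqrt p-\sqrt q)^2+\frac12(\sqrt{1-p}-\sqrt{1-q})^2$, and note that $2H\le I$.

\begin{lemma}[Padding]\label{lem:pad}
The padded model has parameters $p'>q'$ with $q'/p'\ge1/(2T^2)$ and $1-p'\ge c_0/2$. Its divergence satisfies $I'\ge(1-6/(c_0T))I$.
\end{lemma}

\begin{proof}
Let $x=p/T^2$. Then $1-p'=(1-x)(1-p)$ and $1-q'=(1-x)(1-q)$, which gives the first two bounds. The second term of $H$ is multiplied by $1-x$. For the first term, use $p'-q'=(1-x)(p-q)$ and $\sqrt{p'}+\sqrt{q'}\le(1+2/T)(\sqrt p+\sqrt q)$. Hence $H'\ge(1-x)^2(1+2/T)^{-2}H\ge(1-6/T)H$. The function $y\mapsto-2\log(1-y)$ has derivative at most $2/c_0$ on $[0,H]$. So $I-I'\le12H/(c_0T)\le6I/(c_0T)$.
\end{proof}

\begin{lemma}[Exponential moments]\label{lem:mgf}
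If $|\ell|\le M$ for a constant $M$, then \eqref{eq:mgf} holds with $C_s$ depending only on $s$ and $M$.
\end{lemma}

\begin{proof}
The two identities restate the definition of $I$. The function $e^{tx}-1-t(e^x-1)$ vanishes to second order at $x=0$. It is therefore at most $C_s(e^{x/2}-1)^2$ for $|x|\le M$ and $|t|\le s+1$. Since $\E_qe^\ell=1$ and $\E_q(e^{\ell/2}-1)^2=2H\le I$, we get $\E_qe^{t\ell}\le1+C_sI$. Finally, $\E_pe^{t\ell}=\E_qe^{(t+1)\ell}$.
\end{proof}

\begin{lemma}[Disagreeing pairs]\label{lem:pairs}
If every class of $\sigma$ has at least $n_0$ vertices, then at least $n_0\,d(\sigma,\sigma')/4$ pairs are joined by exactly one of the partitions $\sigma$ and $\sigma'$.
\end{lemma}

\begin{proof}
Call a cell $\sigma^{-1}(k)\cap\sigma'^{-1}(l)$ dominant if it contains more than half of each of the two classes. The dominant cells form a partial matching of the labels, so at least $d(\sigma,\sigma')$ vertices lie in other cells. The cell of such a vertex contains at most half of the larger of its two classes. The vertex therefore belongs to at least $n_0/2$ disagreeing pairs. Each pair is counted at most twice.
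\end{proof}

\end{document}
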